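# Histograms Suffice for Besov Density Estimation under Communication Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acharya, Canonne, Singh, and Tyagi determined, up to logarithmic factors, the minimax $\mathcal L_r$ loss for estimating a density in a Besov space from $\ell$ bits per sample. We give a short, elementary proof of their upper and lower bounds. Our estimators are deterministic: each player names a histogram bin, and the referee fits polynomials to the bin frequencies. They use no wavelets, vector quantization, or distributed simulation. A single testing argument gives all the lower bounds for interactive protocols, including the centralized terms, and removes a logarithmic loss from the original statement.

## 1 Introduction

When samples are held by separate devices, the accuracy of an estimate depends on how much each device can transmit. For Hölder densities, the optimal rate is obtained by binning the samples and estimating the resulting discrete distribution [HMOW18, BHO20].

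Acharya, Canonne, Singh, and Tyagi [ACST21] found the rates for general Besov classes. They remark that binning does not appear to extend to these classes, and that wavelets appear to be needed even in the Sobolev case. Their players evaluate wavelets at the sample, round the values at random, and run a simulation protocol on the result. This raises a question:

> *Can the Besov rates be attained from bin counts alone, and be shown optimal by an equally elementary argument?*

We show that they can, in both the nonadaptive and the adaptive setting. Besides elementary inequalities and basic properties of the Kullback–Leibler divergence, the only result we quote is the textbook equivalence of two definitions of the Besov norm.

### 1.1 Problem setup

We work in the model of [ACST21]. Fix $1\le p,q\le\infty$, $s>0$, and $1\le r<\infty$. Let $\mathcal B(p,q,s)$ be the set of densities supported on $[0,1]$ whose Besov norm is at most $R$ (see Section 2).

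Each of $n\ge2$ players holds an independent sample $X_i$ from an unknown $f\in\mathcal B(p,q,s)$. Player $i$ sends a message $Y_i\in\{0,1\}^\ell$, $\ell\ge1$, drawn from a channel $W_i(\cdot\mid X_i)$. In an *interactive* protocol, $W_i$ may depend on $Y_1,\dots,Y_{i-1}$ and on public randomness $U$. In a *noninteractive* protocol it depends on neither. An *$(n,\ell)$-estimate* is a function $\hat f$ that the referee computes from the transcript $(U,Y_1,\dots,Y_n)$; any randomness of the referee is included in $U$. The minimax loss, with interaction allowed, is

$$
\mathcal L_r^*=\inf_{\hat f}\ \sup_{f\in\mathcal B(p,q,s)}\mathbb E_f\|\hat f-f\|_r^r .
$$

### 1.2 Our results and techniques

Put $\sigma=s-1/p$, so that $\sigma>-1$ and $r\sigma+1=r(s-1/p+1/r)$. We start with the lower bound.

**Theorem 1.** *Suppose that some density on $[0,1]$ has Besov norm less than $R$. Then*

$$
\mathcal L_r^*\gtrsim\max\Big\{n^{-\frac{rs}{2s+1}},\ (n2^\ell)^{-\frac{rs}{2s+2}},\ (n2^\ell)^{-\frac{r\sigma+1}{2\sigma+2}}\Big\}.
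$$

*If $2\sigma+1>0$, then also $\mathcal L_r^*\gtrsim(n/\log n)^{-\frac{r\sigma+1}{2\sigma+1}}$. If $r\sigma+1<0$, then $\mathcal L_r^*=\infty$.*

This contains all three cases of the lower bound in [ACST21], where the third term carries an additional factor $\log^{-\alpha}(n2^\ell)$. That paper states the $n/\log n$ term for all $r\ge(2s+1)p$. If $2\sigma+1<0$ in this range, then $r\sigma+1\le sp(2\sigma+1)<0$, so the loss is infinite. If $2\sigma+1=0$, the term is undefined.

Next comes the upper bound for known smoothness.

**Theorem 2.** *For every $s>0$ and $r\le p$, a deterministic noninteractive protocol gives an $(n,\ell)$-estimate with*

$$
\sup_{f\in\mathcal B(p,q,s)}\mathbb E_f\|\hat f-f\|_r^r\lesssim\max\Big\{n^{-\frac{rs}{2s+1}},\ (n2^\ell)^{-\frac{rs}{2s+2}}\Big\}.
$$

To state the adaptive bound, define for $\sigma>0$ and $a\in\{1,2\}$

$$
\nu_a=\begin{cases}\dfrac{rs}{2s+a},& r\le(1+2s/a)\,p,\\[2mm] \dfrac{r\sigma+1}{2\sigma+a},& r>(1+2s/a)\,p.\end{cases}
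$$

**Theorem 3.** *For every $N\in\mathbb N$ there is a deterministic noninteractive $(n,\ell)$-estimate, depending only on $n$, $\ell$, and $N$, such that for all $p,q,r,R$ and all $1/p<s<N$,*

$$
\sup_{f\in\mathcal B(p,q,s)}\mathbb E_f\|\hat f-f\|_r^r\lesssim(\log n)^{7r/2}\max\big\{n^{-\nu_1},\ (n2^\ell)^{-\nu_2}\big\}.
$$

The formula for $\nu_2$ changes at $r=(s+1)p$, and the one for $\nu_1$ at $r=(2s+1)p$. This gives the three regimes of [ACST21]. As in that paper, the adaptive bound matches the lower bound up to a power of $\log n$, which we do not optimize.

**Bin, count, and interpolate.** The bias of a histogram comes from drawing it as a step function. The masses of $N$ adjacent bins determine a polynomial of degree less than $N$, and these polynomials approximate $f$ to the optimal order. The referee can therefore exploit the smoothness of $f$ without help from the players. The only random quantities to analyze are binomial counts.

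**One moment for all levels.** The adaptive analysis in [ACST21] divides the thresholding error into four terms, and then splits sums over levels at a point that depends on the regime. We threshold function values pointwise. A bound on one moment of the detail functions (Lemma 9) makes the level cancel from the error, and it also bounds the truncation bias.

**Adding one bump.** The lower bound in [ACST21] combines two constructions, a general information contraction theorem [ACSuT20], and the centralized bounds of [DJKP96]. We ask only whether one added bump can be detected. The divergence in one direction gives the communication terms, and in the other direction it gives the centralized terms.

### 1.3 Prior work

The rates are due to [ACST21], as is the idea of giving each level its own group of players. The centralized rates were obtained by Donoho, Johnstone, Kerkyacharian, and Picard [DJKP96], and their locally private analogues by Butucea, Dubois, Kroll, and Saumard [BDKS20].

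Our ingredients have earlier sources, and the contribution lies in how they are combined. Assigning $2^\ell-1$ symbols to each player is the standard scheme for discrete distributions [HMOW18]; it is also the first step of distributed simulation [ACT20]. Polynomial reconstruction from interval masses appears in Wahba's density estimator [Wah71], and in multiscale form in the work of Harten [Har93] and Donoho [Don93]. The shrinkage property of soft thresholding comes from [Don95], and bounding thresholding risk by a lower moment is familiar from maxiset theory [KP00].

For the lower bound, we apply the chain rule under a common reference distribution, as Shamir [Sha14] does for hide-and-seek problems. Our one-message inequality is an elementary counterpart of the $2^\ell$ bounds in [BHO20, ACSuT20]. The testing step is a variant of the methods of Assouad and Fano.

**Other work on distributed estimation.** Zaman and Szabó [ZS22] and Yuan, Guo, and Huang [YGH25] allow several samples per player. The latter treat Sobolev classes under $\mathcal L_2$ loss, and their protocol also quantizes wavelet values. Under local privacy, Sart [Sar23] studies piecewise constant estimators over Besov classes.

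## 2 Preliminaries

Logarithms and divergences are in base 2. We write $[d]=\{1,\dots,d\}$ and $x_+=\max\{x,0\}$. The constants in $\lesssim$ and $\asymp$ may depend on $p,q,s,r,R,N$ and on the choice of Besov norm, but not on $n$, $\ell$, $f$, or the level $j$.

### 2.1 Besov spaces

Fix an integer $N>s$. For $f\in L^p(\mathbb R)$ and $j\ge0$, let

$$
K_j(f)=\inf_g\big(\|f-g\|_p+2^{-jN}\|g^{(N)}\|_p\big),
$$

where $g$ ranges over the Sobolev space $W^{N,p}(\mathbb R)$. The Besov norm satisfies

$$
\|f\|_{pqs}\asymp\|f\|_p+\big\|\big(2^{js}K_j(f)\big)_{j\ge0}\big\|_{\ell_q}.\tag{1}
$$

The right side is one of the classical definitions of this norm. It is equivalent to the definition by moduli of smoothness [DL93, Chapters 2 and 6], and hence to the wavelet definition used in [ACST21] (see [HKPT98, Chapter 9]). Our proofs apply to any norm satisfying (1).

### 2.2 Assumptions

The upper bounds hold for every radius $R$. A lower bound needs a condition on $R$, since the class is empty when $R$ is small. In [ACST21], the radius is normalized to 1, and the construction starts from a density of norm at most $1/2$. The hypothesis of Theorem 1 is weaker than this. Theorems 1 and 2 do not require $s>1/p$.

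## 3 Algorithms

Both estimators are built from two ingredients.

**(i) Binning.** At level $j\ge0$, cut $[0,1]$ into $2^j$ equal intervals, called *blocks*. Cut each block into $N$ equal intervals, called *bins*.

**(ii) Polynomial reconstruction.** The bin masses determine a polynomial on each block.

**Claim 4.** *Let $I$ be a block at level $j$, and let a number $y_E$ be given for each bin $E\subseteq I$. Exactly one polynomial $Q$ of degree less than $N$ has $\int_EQ=y_E$ for all these bins, and*

$$
\sup_I|Q|\lesssim2^j\sum_{E\subseteq I}|y_E|.
$$

*Proof.* If all $N$ integrals vanish, then $Q$ has a zero inside each bin, so $Q=0$. Thus $Q\mapsto(\int_EQ)_E$ is a linear bijection between spaces of dimension $N$. For $I=[0,1]$, the norm of its inverse depends only on $N$. Rescaling gives the factor $2^j$. ∎

For an integrable function $g$, let $P_jg$ be the piecewise polynomial obtained by taking $y_E=\int_Eg$ on every block.

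### 3.1 Single-level estimator

Fix a level $j$. Divide its bins into $G=\lceil N2^j/(2^\ell-1)\rceil$ lists of at most $2^\ell-1$ bins each. Assign $v=\lfloor n/G\rfloor$ players to each list.

**Player's side.** A player names the bin of her list that contains her sample. If there is no such bin, she sends a reserved symbol. This takes $\ell$ bits.

**Referee's side.** For each bin $E$, let $\hat\pi_E$ be the fraction of the $v$ players assigned to it who name it. The referee applies Claim 4 on every block with $y_E=\hat\pi_E$, and obtains a piecewise polynomial $\hat f_j$.

**Result.** The noise in $\hat f_j$ is of order

$$
\delta_j(n)=\max\Big\{\frac{2^j}{n},\ \frac{2^{2j}}{n2^\ell}\Big\}^{1/2}.
$$

Take $N=\lfloor s\rfloor+1$, and let $H$ be the largest level with $\delta_H(n)\le2^{-Hs}$. The referee outputs $\hat f_H$, or $0$ if $n<3N^2$. Appendix B shows that this proves Theorem 2.

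### 3.2 Multi-level estimator

Let $n'=\lfloor n/(1+\log n)\rfloor$. If $n'<3N^2$, the referee outputs $0$. Otherwise, let $H$ be the largest level with $\delta_H(n')\le1$. Then $H\le\log n$, so we can form $H+1$ disjoint groups of $n'$ players.

**Player's side.** For $0\le j\le H$, group $j$ runs the single-level protocol at level $j$.

**Referee's side.** Let $\eta_t(y)=\operatorname{sign}(y)(|y|-t)_+$ be the soft threshold, and put $\hat f_{-1}=0$. The referee outputs

$$
\hat f(x)=\sum_{j=0}^H\eta_{t_j}\big(\hat f_j(x)-\hat f_{j-1}(x)\big),\qquad t_j=\delta_j(n')\log^2n.
$$

**Result.** This estimate uses only $n$, $\ell$, and $N$. Appendix C shows that it satisfies Theorem 3.

## 4 Lower Bounds

We describe the construction here and analyze it in Appendix D.

Take a density of norm less than $R$. Mix in a small amount of a smooth density that is supported on $[0,1]$ and positive on $[1/4,3/4]$. This gives a fixed density $g_0$ with $\|g_0\|_{pqs}<R$ and $g_0\gtrsim1$ on $[1/4,3/4]$.

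Let $b$ be a smooth density supported in $(0,1)$, and let $m,d$ be integers with $1\le m\le d/2$. Define

$$
b_0(x)=4b(4x-1),\qquad b_k(x)=4d\,b\big(4d(x-\tfrac12)-k+1\big)\quad(k\in[d]).
$$

These are probability densities with disjoint supports in $[1/4,3/4]$. For $S\subseteq[d]$ with $|S|\le m$, set

$$
f_S=g_0+\mu\sum_{k\in S}(b_k-b_0),\qquad \mu=c\,d^{-1-s}(d/m)^{1/p},
$$

where $c>0$ is a small constant. Thus $f_S$ moves mass $\mu$ from a common reservoir to each location in $S$.

An accurate estimate recovers most of $S$. For random $S$ and $k$, it therefore distinguishes $f_S$ from $f_{S+k}$, where $S+k$ denotes $S\cup\{k\}$. We show that this requires both $n\mu^22^\ell\gtrsim1$ and $n\mu^2d\gtrsim\log(d/m)$. The choices $m=d/2$ and $m=1$ then give the four rates of Theorem 1.

## A Useful facts

### A.1 Approximation from bin masses

For $f\in\mathcal B(p,q,s)$, define the detail functions $D_j=P_jf-P_{j-1}f$ on $[0,1]$, with $P_{-1}f=0$.

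**Lemma 5.** *For every $j\ge0$,*

$$
\|f-P_jf\|_p\lesssim2^{-js},\qquad\|D_j\|_p\lesssim2^{-js},\qquad\|D_j\|_\infty\lesssim2^{-j\sigma}.
$$

*Proof.* On a block $I$, Claim 4 and Hölder's inequality give, for any $h\in L^p(I)$,

$$
\sup_I|P_jh|\lesssim2^j\int_I|h|\le2^{j/p}\|h\|_{L^p(I)}.\tag{2}
$$

In particular, $\|P_jh\|_{L^p(I)}\lesssim\|h\|_{L^p(I)}$. Given $g\in W^{N,p}(\mathbb R)$, let $Q$ be its Taylor polynomial of degree $N-1$ at the left endpoint of $I$. Since $P_jQ=Q$, the integral form of the Taylor remainder yields

$$
\|f-P_jf\|_{L^p(I)}\lesssim\|f-Q\|_{L^p(I)}\le\|f-g\|_{L^p(I)}+2^{-jN}\|g^{(N)}\|_{L^p(I)}.
$$

Take the $\ell_p$ norm over blocks and then the infimum over $g$. By (1), $\|f-P_jf\|_p\lesssim K_j(f)\lesssim2^{-js}$.

The second bound follows from the triangle inequality, using $\|f\|_p\lesssim1$ when $j=0$. The third follows from the second and (2), because $P_jD_j=D_j$. ∎

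### A.2 Probabilistic inequalities

If $Z$ is binomial with mean $z$, then

$$
\mathbb E\exp\Big(\frac{|Z-z|}{\sqrt{1+z}}\Big)\le2e.\tag{3}
$$

Indeed, $\mathbb Ee^{\lambda(Z-z)}\le e^{z(e^\lambda-1-\lambda)}\le e^{z\lambda^2}$ for $|\lambda|\le1$. Add these bounds for $\lambda=\pm(1+z)^{-1/2}$.

For probability measures $Q,Q'$ and an event $A$,

$$
Q(A)\log\frac1{Q'(A)}-1\ \le\ \mathrm{KL}(Q\|Q')\ \le\ 2\int\frac{(dQ-dQ')^2}{dQ'}.\tag{4}
$$

The left inequality follows from data processing applied to the indicator of $A$, since binary entropy is at most 1. The right one follows from $\ln x\le x-1$.

## B Analysis of single-level estimator

### B.1 Key lemma

Let $\bar f_j(x)$ be the average of $f$ over the level-$j$ block containing $x$.

**Lemma 6.** *Suppose $n\ge3N^2$ and $\delta_j=\delta_j(n)\le1$. Then $v\ge1$, and for each $x\in[0,1]$ there is a random variable $\xi_j(x)\ge0$ with $\mathbb Ee^{\xi_j(x)}\le2e$ such that*

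$$
|\hat f_j(x)-P_jf(x)|\lesssim\delta_j\sqrt{1+\bar f_j(x)}\ \xi_j(x).
$$

*Proof.* The number of lists satisfies both

$$
G\le N2^j\qquad\text{and}\qquad G\le3N\max\{1,2^{j-\ell}\}=3Nn\delta_j^22^{-j}.
$$

Multiplying gives $G^2\le3N^2n\le n^2$. Hence $v\ge1$ and $v\ge n/(2G)$, so $2^j/v\le6N\delta_j^2$.

Let $E$ be a bin in the block containing $x$, and let $\pi_E=\int_Ef$. Then $2^j\pi_E\le\bar f_j(x)$. The count $v\hat\pi_E$ is binomial, so by (3) the variable $\xi_E=v|\hat\pi_E-\pi_E|/\sqrt{1+v\pi_E}$ satisfies $\mathbb Ee^{\xi_E}\le2e$. Moreover,

$$
2^j|\hat\pi_E-\pi_E|=\xi_E\sqrt{(2^j/v)^2+(2^j/v)\,2^j\pi_E}\ \lesssim\ \xi_E\,\delta_j\sqrt{1+\bar f_j(x)}.
$$

Apply Claim 4 with $y_E=\hat\pi_E-\pi_E$, and let $\xi_j(x)$ be the average of the $N$ variables $\xi_E$. Convexity gives $\mathbb Ee^{\xi_j(x)}\le2e$. ∎

### B.2 Proof of Theorem 2

Since $r\le p$, we have $\|f\|_r\le\|f\|_p\lesssim1$. This settles the case $n<3N^2$, in which the claimed rate is bounded below by a constant.

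Otherwise, Lemma 6 applies at level $H$, and $\mathbb E\,\xi_H(x)^r\lesssim1$. Jensen's inequality gives $\|\bar f_H\|_r\le\|f\|_r\lesssim1$. Together with Lemma 5, this yields

$$
\mathbb E\|\hat f_H-f\|_r^r\lesssim\|f-P_Hf\|_p^r+\delta_H^r\int_0^1(1+\bar f_H)^r\lesssim2^{-Hsr}.
$$

By the choice of $H$, we have $2^H\asymp\min\{n^{1/(2s+1)},(n2^\ell)^{1/(2s+2)}\}$. ∎

## C Analysis of multi-level estimator

Throughout this appendix, $\sigma>0$. By Lemma 5, the series $\sum_jD_j$ converges uniformly and equals $f$ almost everywhere, so $\|f\|_\infty\lesssim1$. This settles the case $n'<3N^2$, in which $n\lesssim1$. From now on, assume $n'\ge3N^2$, and write $\delta_j=\delta_j(n')$ and $\hat D_j=\hat f_j-\hat f_{j-1}$.

### C.1 Key lemmas

**Claim 7.** *For real $y,\theta$ and $t\ge0$,*

$$
|\eta_t(y)-\theta|\le\min\{|\theta|,2t\}+(|y-\theta|-t)_+.
$$

*Proof.* The value $\eta_t(y)$ is the point of $[y-t,y+t]$ closest to $0$. If this interval contains $\theta$, then $\eta_t(y)$ lies between $0$ and $\theta$, and within $2t$ of $\theta$. Otherwise, move $y$ to the nearest point of $[\theta-t,\theta+t]$ and use that $\eta_t$ is 1-Lipschitz. ∎

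**Lemma 8.** *For $0\le j\le H$,*

$$
\mathbb E\|\eta_{t_j}(\hat D_j)-D_j\|_r^r\lesssim(\log n)^{2r}\int_0^1\min\{|D_j|,\delta_j\}^r+n^{-r}.
$$

*Proof.* Fix $x$, and let $\zeta=(\xi_j(x)+\xi_{j-1}(x))/2$, with $\xi_{-1}=0$. Then $\mathbb Ee^\zeta\le2e$. Since $f$ is bounded and $\delta_j$ increases with $j$, Lemma 6 gives $|\hat D_j(x)-D_j(x)|\le C\delta_j\zeta$ for a constant $C$. Using $\delta_j\le1$ and $y_+^r\lesssim e^y$, we get

$$
\mathbb E\big(|\hat D_j(x)-D_j(x)|-t_j\big)_+^r\lesssim\mathbb E\,e^{\zeta-(\log^2n)/C}\lesssim n^{-r}.
$$

Now apply Claim 7 with $y=\hat D_j(x)$ and $\theta=D_j(x)$, and integrate over $x$. ∎

**Lemma 9.** *For $a\in\{1,2\}$, we have $0<2\nu_a<r$, and for every $j\ge0$,*

$$
\int_0^1|D_j|^{r-2\nu_a}\lesssim2^{-aj\nu_a}.
$$

*Proof.* Clearly $\nu_a>0$. Put $u=r-2\nu_a$.

If $r\le(1+2s/a)p$, then $u=\frac{ar}{2s+a}\in(0,p]$ and $su=a\nu_a$. By Lemma 5,

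$$
\int_0^1|D_j|^u\le\|D_j\|_p^u\lesssim2^{-jsu}.
$$

Otherwise, $u=\frac{ar-2}{2\sigma+a}>p$ and $\sigma u+1=a\nu_a$. By Lemma 5,

$$
\int_0^1|D_j|^u\le\|D_j\|_\infty^{u-p}\|D_j\|_p^p\lesssim2^{-j(\sigma u+1)}.\qquad∎
$$

### C.2 Proof of Theorem 3

Put $M_1=n'$, $M_2=n'2^\ell$, and $\rho=\max_aM_a^{-\nu_a}$. With this notation, $\delta_j^2=\max_a2^{aj}/M_a$.

**Estimated levels.** For $j\le H$, choose $a$ with $\delta_j^2=2^{aj}/M_a$. By Lemma 9,

$$
\int_0^1\min\{|D_j|,\delta_j\}^r\le\delta_j^{2\nu_a}\int_0^1|D_j|^{r-2\nu_a}\lesssim M_a^{-\nu_a}\le\rho.
$$

Since $n^{-r}\le\rho$, Lemma 8 gives $\mathbb E\|\eta_{t_j}(\hat D_j)-D_j\|_r^r\lesssim(\log n)^{2r}\rho$.

**Omitted levels.** Since $\delta_{H+1}>1$, we can choose $a$ with $2^{a(H+1)}>M_a$. As $\|D_j\|_\infty\lesssim1$, Lemma 9 gives $\|D_j\|_r^r\lesssim2^{-aj\nu_a}$. Summing a geometric series,

$$
\sum_{j>H}\|D_j\|_r\lesssim2^{-a(H+1)\nu_a/r}\le\rho^{1/r}.
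$$

**Total error.** We have $\hat f-f=\sum_{j\le H}(\eta_{t_j}(\hat D_j)-D_j)-\sum_{j>H}D_j$. Minkowski's inequality and $H\le\log n$ give

$$
\mathbb E\|\hat f-f\|_r^r\lesssim(\log n)^{3r}\rho.
$$

Finally, $n'\gtrsim n/\log n$ and $\nu_a<r/2$, so $\rho\lesssim(\log n)^{r/2}\max\{n^{-\nu_1},(n2^\ell)^{-\nu_2}\}$. ∎

## D Proof of lower bounds

We use the construction of Section 4. In Sections D.1 to D.3, the implied constants do not depend on $m$, $d$, or $c$.

### D.1 Validity of the construction

**Lemma 10.** *If $c$ is small enough, then $f_S\in\mathcal B(p,q,s)$ and $f_S\ge g_0/2$ for all $|S|\le m$.*

*Proof.* We have $\int f_S=1$ and $m\mu=c\,d^{-s}(m/d)^{1-1/p}\le c$. Hence $f_S\ge g_0-cb_0\ge g_0/2$ for small $c$.

Let $u=\sum_{k\in S}b_k$ and $h=d(m/d)^{1/p}$. The supports are disjoint, so $\|u\|_p\lesssim h$ and $\|u^{(N)}\|_p\lesssim hd^N$. Taking $g=0$ or $g=u$ in the definition of $K_j$ gives

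$$
K_j(u)\lesssim h\min\{1,(d/2^j)^N\}.
$$

Since $0<s<N$, it follows that $\sum_j2^{js}K_j(u)\lesssim hd^s$. By (1), $\|u\|_{pqs}\lesssim hd^s$. Therefore

$$
\|f_S-g_0\|_{pqs}\lesssim\mu hd^s+m\mu\le2c,
$$

and $\|f_S\|_{pqs}\le R$ for small $c$. ∎

### D.2 Upper bound on divergence

Fix an interactive protocol. Let $\mathbf P_S$ be the law of its transcript when the samples have density $f_S$, and let $\mathbb E_S$ be the corresponding expectation.

**Lemma 11.** *Let $|S|=m-1$. Then*

$$
\sum_{k\notin S}\mathrm{KL}(\mathbf P_S\|\mathbf P_{S+k})\lesssim n\mu^2d\,2^\ell,\qquad\max_{k\notin S}\mathrm{KL}(\mathbf P_{S+k}\|\mathbf P_S)\lesssim n\mu^2d,
$$

*where $k$ ranges over $[d]\setminus S$.*

*Proof.* The bumps have disjoint supports, on which $g_0\gtrsim1$. Thus, pointwise,

$$
\sum_{k=1}^d(b_k+b_0)\lesssim d\,g_0.\tag{5}
$$

For a channel $W$, write $Wg(y)=\int W(y\mid x)g(x)\,dx$. The numbers $Wb_k(y)$ and $Wb_0(y)$ lie in $[0,1]$, so their squared difference is at most their sum. By (5),

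$$
\sum_{k=1}^d\big(Wb_k(y)-Wb_0(y)\big)^2\lesssim d\,Wg_0(y).
$$

Also by (5), a message with $Wg_0(y)=0$ has probability zero under every density in the family, and can be omitted. Using (4) and $f_{S+k}\ge g_0/2$, we obtain the one-message inequality

$$
\sum_{k\notin S}\mathrm{KL}(Wf_S\|Wf_{S+k})\le4\mu^2\sum_y\sum_{k=1}^d\frac{(Wb_k(y)-Wb_0(y))^2}{Wg_0(y)}\lesssim\mu^2d\,2^\ell.\tag{6}
$$

The sample $X_i$ is independent of $(U,Y_1,\dots,Y_{i-1})$, which determines $W_i$. The chain rule therefore gives

$$
\mathrm{KL}(\mathbf P_S\|\mathbf P_{S+k})=\sum_{i=1}^n\mathbb E_S\,\mathrm{KL}(W_if_S\|W_if_{S+k}).
$$

The expectation is taken under the same law for every $k$. We can thus sum over $k$ inside it and apply (6), which proves the first bound.

For the second bound, data processing, (4), and (5) give

$$
\mathrm{KL}(\mathbf P_{S+k}\|\mathbf P_S)\le n\,\mathrm{KL}(f_{S+k}\|f_S)\le4n\mu^2\int_{1/4}^{3/4}\frac{(b_k-b_0)^2}{g_0}\lesssim n\mu^2d\int(b_k+b_0)=2n\mu^2d.\qquad∎
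$$

### D.3 Lower bound on divergence

**Lemma 12.** *Let $\hat S\subseteq[d]$ be computed from the transcript. Suppose that $\mathbb E_T|\hat S\triangle T|\le m/4$ for all $|T|\le m$. Then*

$$
n\mu^22^\ell\gtrsim1\qquad\text{and}\qquad n\mu^2d\gtrsim\log(d/m).\tag{7}
$$

*Proof.* Draw $S$ uniformly among the sets of size $m-1$, and then draw $k$ uniformly from $[d]\setminus S$. Let $\mathbf Q_0$ and $\mathbf Q_1$ be the joint laws of $S$, $k$, and the transcript, when the samples come from $f_S$ and from $f_{S+k}$, respectively. Let $A$ be the event that $k\in\hat S$.

Under $\mathbf Q_0$, given $S$ and the transcript, $k$ is uniform outside $S$. Under $\mathbf Q_1$, given the set $S+k$ and the transcript, $k$ is uniform in that set. Hence

$$
\mathbf Q_0(A)\le\frac{m/4}{d-m+1}\le\frac m{2d}\le\frac14,\qquad\mathbf Q_1(A^c)\le\frac{m/4}m=\frac14.
$$

Apply (4) first to $A^c$ and then to $A$. Since $d/m\ge2$,

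$$
\mathrm{KL}(\mathbf Q_0\|\mathbf Q_1)\ge\frac34\log4-1=\frac12,\qquad\mathrm{KL}(\mathbf Q_1\|\mathbf Q_0)\ge\frac34\log\frac{2d}m-1\ge\frac12\log\frac dm.
$$

These two divergences are the averages over $(S,k)$ of $\mathrm{KL}(\mathbf P_S\|\mathbf P_{S+k})$ and $\mathrm{KL}(\mathbf P_{S+k}\|\mathbf P_S)$. For each $S$, the index $k$ takes at least $d/2$ values. By Lemma 11, the first average is $\lesssim n\mu^22^\ell$ and the second is $\lesssim n\mu^2d$. ∎

### D.4 Concluding the proof of Theorem 1

Given an estimate $\hat f$, let $\hat S$ minimize $\|\hat f-f_S\|_r$ over $|S|\le m$. The bumps have disjoint supports, and $\|b_k\|_r^r\asymp d^{r-1}$ for $k\in[d]$. So for every $|T|\le m$,

$$
\mu^rd^{r-1}|\hat S\triangle T|\lesssim\|f_{\hat S}-f_T\|_r^r\le2^r\|\hat f-f_T\|_r^r.
$$

If either inequality in (7) fails, then Lemma 12 provides a set $T$ with $\mathbb E_T|\hat S\triangle T|>m/4$. This holds for every protocol and estimate, so

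$$
\mathcal L_r^*\gtrsim m\mu^rd^{r-1}.\tag{8}
$$

For $m=d/2$, we have $\mu\asymp c\,d^{-1-s}$, and the right side of (8) is of order $c^rd^{-rs}$. For $m=1$, we have $\mu=c\,d^{-1-\sigma}$, and the right side equals $c^rd^{-(r\sigma+1)}$.

In each row below, let $d$ be the smallest even integer that is at least $d_0$. Since $d_0\ge1$, we have $d\asymp d_0$. The last row is used only when $2\sigma+1>0$.

| $m$ | $d_0$ | Consequence | Rate in (8) |
|---|---|---|---|
| $d/2$ | $n^{\frac1{2s+1}}$ | $n\mu^2d\lesssim c^2$ | $n^{-\frac{rs}{2s+1}}$ |
| $d/2$ | $(n2^\ell)^{\frac1{2s+2}}$ | $n\mu^22^\ell\lesssim c^2$ | $(n2^\ell)^{-\frac{rs}{2s+2}}$ |
| $1$ | $(n2^\ell)^{\frac1{2\sigma+2}}$ | $n\mu^22^\ell\le c^2$ | $(n2^\ell)^{-\frac{r\sigma+1}{2\sigma+2}}$ |
| $1$ | $(n/\log n)^{\frac1{2\sigma+1}}$ | $n\mu^2d\le c^2\log n\lesssim c^2\log d$ | $(n/\log n)^{-\frac{r\sigma+1}{2\sigma+1}}$ |

For a small enough constant $c$, each row violates (7), so (8) gives the rate in its last column. The third row also violates (7) for every larger $d$. If $r\sigma+1<0$, letting $d\to\infty$ in (8) gives $\mathcal L_r^*=\infty$. ∎
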